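\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lema}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Emb}{\mathcal{E}}
\newcommand{\Sem}{\mathcal{S}}
\DeclareMathOperator{\dd}{diag}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\vol}{v}

\title{The embedding problem for large Markov matrices:\\ volume and rate identifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
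A Markov matrix is embeddable if it is the exponential of a rate matrix (a Markov generator). The proportion of embeddable matrices, which measures how restrictive continuous-time models are, has been computed or estimated only for small sizes and special families. In this paper we find its exact asymptotics for general $n\times n$ Markov matrices. The formula is explicit, has order $e^{-n^2+o(n^2)}$, and already matches the published Monte Carlo value for $n=4$. We also prove that the principal logarithm settles both the embedding problem and the rate identifiability problem asymptotically: it is the only Markov generator of all embeddable matrices except for a fraction $e^{-\Theta(n)}$ of them. Finally, we show that time-dependent rates raise the proportion to at least $2^{-n(n-1)}$, but that it remains $e^{-\Theta(n^2)}$.
\end{abstract}

\section{Introduction}

A Markov matrix collects the transition probabilities of a system with finitely many states that is observed at two instants. It is customary to assume that between the observations the system jumps in continuous time at constant rates. This amounts to writing the matrix as $M=e^Q$, where $Q$ is a \emph{rate matrix}. When this is possible, $M$ is called \emph{embeddable} and $Q$ is a \emph{Markov generator} of $M$.

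The problem of describing the embeddable matrices goes back to Elfving \cite{Elfving}. It was solved for two states in \cite{Kingman} and for three states in \cite{Cuthbert73,Johansen74,Carette}. Casanellas, Fern\'andez-S\'anchez and Roca-Lacostena \cite{CFR} solved it for four states (see also \cite{BS}), and gave a finite test for matrices of any size with distinct eigenvalues. When the size is part of the input, the problem is NP-hard \cite{CEW}. These results do not tell how much is assumed when a matrix is taken to be embeddable. The proportion of embeddable matrices has been computed or estimated for the Kimura models \cite{K3,K2} and for other families defined by finite groups \cite{AKK,Sadri}. For general Markov matrices it is $1/2$ if $n=2$, while in a sample of $10^7$ matrices of size $4\times4$ only $5774$ were embeddable \cite{CFR}. As far as we know, not even the order of its logarithm was known for large $n$.

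A second basic question is whether $M$ determines its rates. This holds if all the diagonal entries exceed $1/2$ \cite{Cuthbert72} or if the determinant is large enough \cite{Cuthbert73,Israel,CFR}. In those cases the generator is the principal logarithm $\Log(M)$. In general there may be several generators \cite{Speakman}, and there are open sets of embeddable matrices whose principal logarithm is not a rate matrix \cite{Open}. The number of logarithms examined by the test of \cite{CFR} can be exponential in $n$, so one might expect these phenomena to become the rule as $n$ grows.

In this paper we answer both questions for large $n$. Write $\Emb_n$ for the set of embeddable $n\times n$ matrices and $\vol$ for the uniform probability measure on the $n\times n$ Markov matrices.

\begin{thm}\label{thm:volume}
As $n\to\infty$,
\[
\vol(\Emb_n)\sim C_0\,\kappa^{\,n-1}\left(\frac{(n-1)!}{(n-1)^{n-1}}\right)^{n},
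\]
where
\[
\kappa=\Big(1-\frac1e\Big)\sqrt{\frac65}\approx0.6925,\qquad
C_0=\exp\left(\frac{121}{3600}-\frac{e^2+2e-2}{10(e-1)^2}\right)\approx0.7167 .
\]
In particular, $\log\vol(\Emb_n)=-n^2+\frac12n\log n+O(n)$.
\end{thm}

For $n=4$ the formula predicts $5803$ embeddable matrices out of $10^7$. In the next statement, $\Pi$ is the matrix with all entries equal to $1/n$.

\begin{thm}\label{thm:ident}
Let $\mathcal N_n\subset\Emb_n$ be the set of matrices that have a Markov generator other than their principal logarithm. There are constants $c,C>0$ such that, for large $n$,
\[
e^{-Cn}\le \vol(\mathcal N_n)/\vol(\Emb_n)\le e^{-cn}.
\]
Moreover, for each $\delta>0$, all but an exponentially small fraction of the matrices $M\in\Emb_n$ satisfy $\|\Log(M)-(\Pi-I)\|\le\delta$ in operator norm.
\end{thm}

Thus, checking the principal logarithm recognizes nearly all embeddable matrices and finds their only generator. A typical embeddable matrix has diagonal entries close to $1/e$ and determinant $e^{-n+o(n)}$, so the uniqueness criteria above do not apply to it.

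Our last result concerns rates that depend on time. Let $\Sem_n$ be the closure of the set of finite products of embeddable matrices. It contains the transition matrices of all non-homogeneous continuous-time chains \cite{Goodman,Johansen73}; see \cite{Robert} for recent work on the case $n=3$.

\begin{thm}\label{thm:nonhom}
There is a constant $c>0$ such that $2^{-n(n-1)}\le\vol(\Sem_n)\le e^{-cn^2}$ for large $n$.
\end{thm}

To prove the first two theorems we integrate the Jacobian of the exponential map over all rate matrices. The difficulty is that the Jacobian depends on all pairs of eigenvalues of a non-normal matrix of unbounded norm. We overcome it by writing the Jacobian in terms of a unitary integral and shifting the contour, which bounds it by a mixture of products of exponential densities in the entries.

The paper is organized as follows. Section \ref{sec:prelim} fixes the notation and states the results that we borrow. In Section \ref{sec:jac} we bound the Jacobian and discard the rate matrices that are far from $\Pi-I$ in Frobenius norm. Section \ref{sec:outliers} discards those that are not close to it in operator norm. The remaining ones are studied in Section \ref{sec:volume}, where Theorem \ref{thm:volume} is proved. Theorems \ref{thm:ident} and \ref{thm:nonhom} are proved in Sections \ref{sec:ident} and \ref{sec:nonhom}, and Section \ref{sec:disc} gives numerical values.

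\section{Preliminaries}\label{sec:prelim}

In this section we introduce the notation and recall three known results.

\begin{defi}
A real square matrix is a \emph{Markov matrix} if it has non-negative entries and row sums $1$, and a \emph{rate matrix} if it has non-negative off-diagonal entries and row sums $0$. The \emph{principal logarithm} $\Log(M)$ of a non-singular matrix is its only logarithm whose eigenvalues have imaginary part in $(-\pi,\pi]$.
\end{defi}

Throughout, $m=n-1$ and $N=nm$. We use the $N$ off-diagonal entries as coordinates for both kinds of matrices, so $\vol$ is $(m!)^n$ times Lebesgue measure. We write $\|A\|$, $\|A\|_2$ and $\|A\|_*$ for the operator, Frobenius and trace norms, and $|A|_1=\sum|A_{ij}|$. The vector of ones is $\one$. We always take $n$ large enough. The letters $c,C$ denote positive constants that do not depend on $n$ and may change from line to line.

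Given a rate matrix $Q=(q_{ij})$, we put $r_i=-q_{ii}$ and denote its eigenvalues by $\lambda_0=0,\lambda_1,\dots,\lambda_m$. Adding $t\Pi$ to $Q$ replaces $\lambda_0$ by $t$ and preserves the other eigenvalues. Hence
\[
X:=Q+I-\Pi
\]
has eigenvalues $0$ and $x_j=1+\lambda_j$, $1\le j\le m$. Recall that $\sum|x_j|^2\le\|X\|_2^2$ and $|\Imag x_j|\le\frac12\|X-X^T\|$. We define the sets of rate matrices
\[
\Omega(L)=\{Q:\|X\|_2\le L\},\qquad \Omega(L,\delta)=\{Q\in\Omega(L):\|X\|\le\delta\},
\]
and the functions
\[
\sh(z)=\int_{-1/2}^{1/2}e^{sz}ds=\frac{\sinh(z/2)}{z/2},\qquad
\varphi(x,y)=\frac{e^x-e^y}{x-y}=e^{(x+y)/2}\sh(x-y),
\]
\[
F(z)=\log\sh(z)=\frac{z^2}{24}-\frac{z^4}{2880}+O(z^6).
\]
On $\RR$, the function $F$ is even and convex, $0\le F(y)\le y^2/24$ and $|F'|<1/2$.

The first result is the Harish-Chandra--Itzykson--Zuber formula for the spectrum $0,1,\dots,m$. It extends from Hermitian to arbitrary $Y$ because both sides are entire. Its relation to the Jacobian of the exponential map is familiar from Kirillov's character formula.

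\begin{thm}[\cite{HC,IZ}]\label{thm:HCIZ}
Let $A=U\dd(0,1,\dots,m)U^*$, with $U$ a Haar unitary matrix. For every complex matrix $Y$ with eigenvalues $y_i$, we have $\EE\, e^{\tr(AY)}=\prod_{i<j}\varphi(y_i,y_j)$.
\end{thm}

The second one is usually stated for symmetric exponential variables. This version follows by taking absolute values.

\begin{thm}[\cite{Talagrand,Maurey}]\label{thm:Tal}
Let $\xi$ be a vector of independent standard exponential variables and let $\PP(\xi\in\mathcal A)\ge1/2$. For every $t>0$, with probability at least $1-2e^{-t}$ we can write $\xi=\xi^0+u+u'$ with $\xi^0\in\mathcal A$, $\|u\|_2\le C\sqrt t$ and $|u'|_1\le Ct$. The constant $C$ is absolute.
\end{thm}

\begin{thm}[\cite{Latala}]\label{thm:Lat}
If an $n\times n$ matrix $A$ has independent centred entries with uniformly bounded fourth moments, then $\EE\|A\|\le C\sqrt n$.
\end{thm}

\section{Bounds on the Jacobian of the exponential map}\label{sec:jac}

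From now on, $\PP$ and $\EE$ refer to a random rate matrix whose off-diagonal entries are independent exponential variables of mean $1/m$. Its density is $m^Ne^{m\tr Q}$. We set $\nu_n=(m!/m^m)^n$ and
\begin{equation}\label{eq:W}
W(Q)=\prod_{j=1}^m\varphi(0,\lambda_j)\prod_{i,j=1}^m\sh(x_i-x_j).
\end{equation}

\begin{lema}\label{lem:area}
The Jacobian determinant of $Q\mapsto e^Q$ is
\[
J(Q)=\prod_{i=0}^m\prod_{j=1}^m\varphi(\lambda_i,\lambda_j)=e^{m\tr Q}\,W(Q).
\]
Every Borel set $\mathcal A$ of rate matrices satisfies $\vol(\exp\mathcal A)\le\nu_n\,\EE[\,|W|;\mathcal A]$, with equality if $\exp$ is injective on $\mathcal A$.
\end{lema}

\begin{proof}
The derivative is $A\mapsto\int_0^1e^{sQ}Ae^{(1-s)Q}ds$, acting on the space $\RR^n\otimes\one^\perp$ of matrices with zero row sums. The matrix $Q$ has eigenvalues $\lambda_0,\dots,\lambda_m$ on the first factor (columns) and $\lambda_1,\dots,\lambda_m$ on the second (rows). Triangularizing both actions gives $J$. The last claim is the area formula.
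\end{proof}

Let $A,A'$ be independent copies of the matrix in Theorem \ref{thm:HCIZ} and put $H=\frac12I+A+A'$. Then $\frac12I\le H\le2nI$, $\tr H=n(n-\frac12)$, and
\begin{equation}\label{eq:Phi}
\Phi(Y):=\EE_H\,e^{\tr(HY)}=e^{\tr Y/2}\prod_{i\ne j}\varphi(y_i,y_j).
\end{equation}
We attach to $H$ the quantities
\[
a_i=\frac{H_{ii}}n,\qquad R_{ij}=\frac{H_{ij}}{\sqrt{H_{ii}H_{jj}}},\qquad z_{ij}=H_{ii}(1-\Real R_{ij}),
\]
\[
T=\sum_i\frac1{a_i},\qquad \Lambda=\sum_i(a_i-1-\log a_i)=-\frac12-\sum_i\log a_i .
\]
Since $R\ge\frac1{4n}I$, we have $1-|R_{ij}|\ge\frac1{4n}$ and $z_{ij}>0$ for $i\ne j$. The following bound is the key step.

\begin{lema}\label{lem:mixture}
Every rate matrix satisfies $|J(Q)|\le C^n\,\EE_H\exp\big(T-\sum_{i\ne j}z_{ij}q_{ij}\big)$.
\end{lema}

\begin{proof}
The eigenvalues of $Q+\Pi$ are $1,\lambda_1,\dots,\lambda_m$. As $\Real\lambda_j\le0$, we have $|\varphi(0,\lambda_j)|\le1$ and $|\varphi(1,\lambda_j)|\ge1/|1-\lambda_j|$. By Hadamard's inequality, $\prod|1-\lambda_j|=|\det(I-Q)|\le\prod(1+2r_i)$. Comparing $J$ with \eqref{eq:Phi}, we get
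\[
|J(Q)|\le|\Phi(Q+\Pi)|\prod_i(1+2r_i)^2e^{-r_i/2}\le C^n|\Phi(Q+\Pi)|.
\]
For fixed $H$ and $Y$, the function $\exp\tr(d^{-1}HdY)$ of $d=\dd(d_1,\dots,d_n)$ is holomorphic on $(\CC\setminus\{0\})^n$. Hence it has the same average on the torus $|d_i|=1$ as on the torus $|d_i|=\sqrt{H_{ii}}$. Conjugation by diagonal unitary matrices preserves both the law and the diagonal of $H$. Therefore
\[
\Phi(Y)=\EE_H\exp\Big(\sum_{i,j}H_{ii}R_{ji}Y_{ij}\Big).
\]
Take $Y=Q+\Pi$. The contribution of $Q$ to the exponent is $\sum_{i\ne j}H_{ii}(R_{ji}-1)q_{ij}$, whose real part is $-\sum z_{ij}q_{ij}$. The contribution of $\Pi$ has modulus at most $\frac1n\|H\|(\tr H)^{1/2}(\sum_j1/H_{jj})^{1/2}\le2\sqrt{nT}\le n+T$.
\end{proof}

Let $\mu$ be the minimum of $u^THu/n$ over the real unit vectors $u$ with at most two non-zero coordinates.

\begin{lema}\label{lem:tails}
We have $\EE_H\,e^{(2n-1)\Lambda}\le C^n$. For $0<\varepsilon<1$, the event $\mu<\varepsilon$ has probability at most $C^n\varepsilon^{2m-1}$, with $C$ absolute.
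\end{lema}

\begin{proof}
For $x,y>0$, the number $xy\,\varphi(-x,-y)$ is the average of $g(w)=w^{-2}e^{-1/w}$ over the interval with endpoints $1/x$ and $1/y$. The function $g$ vanishes at $0$ and $\infty$ and has a unique, non-degenerate maximum at $1/2$. Thus $g(w)\le4e^{-2}(1-c\min\{(w-\frac12)^2,1\})$. On at least half of the interval, $|w-\frac12|\ge\frac13|\frac1x-\frac12|$. It follows that
\[
xy\,\varphi(-x,-y)\le4e^{-2}\exp\big(-c\min\{(x-2)^2,1\}\big).
\]
Using the Gamma integral, \eqref{eq:Phi} with $Y=-\dd(y_1,\dots,y_n)$, and Stirling's formula, we obtain
\begin{align*}
\EE_H\prod_iH_{ii}^{-(2m+1)}
&=\frac1{((2m)!)^n}\int_{\RR_+^n}\prod_ie^{-y_i/2}\prod_{i\ne j}y_iy_j\varphi(-y_i,-y_j)\,dy\\
&\le\left(\frac{(2/e)^{2m}}{(2m)!}\cdot\frac C{\sqrt m}\right)^n\le\big(Cm^{-(2m+1)}\big)^n .
\end{align*}
Multiplying by $n^{n(2m+1)}$ gives the first claim.

For a fixed real unit vector $u$ and $y>0$, \eqref{eq:Phi} gives $\EE_He^{-yu^THu}\le y^{-2m}$. With $y=1/(2\varepsilon)$, we see that $u^THu\le2\varepsilon n$ has probability at most $e^n(2\varepsilon)^{2m}$. The function $u^THu/n$ is $4$-Lipschitz on the sphere, so a union bound over a net of $Cn^2/\varepsilon$ vectors proves the second claim.
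\end{proof}

\begin{lema}\label{lem:weight}
The weight $\rho(H):=e^T\prod_{i\ne j}(m/z_{ij})$ satisfies $\rho(H)\le C^ne^{4n\Lambda/3}$.
\end{lema}

\begin{proof}
Call $i$ \emph{low} if $a_i<1/2$. There are $k\le6\Lambda$ low indices. On $[\frac1{2n},\frac12]$ we have $1/a\le\frac{Cn}{\log n}(a-1-\log a)$. Also, $1/H_{ii}\le(H^{-1})_{ii}$ and $H\ge\frac12I+A$. These facts give
\begin{equation}\label{eq:T}
T\le2n+o(n)\Lambda,\qquad T\le Cn\log n,\qquad \det R\ge n^{-n}\det H\ge C^{-n}.
\end{equation}
From $H\le2nI$ we get $\sum_{i,j}R_{ij}\le2T$ and
\begin{equation}\label{eq:row}
\sum_ja_j|R_{ij}|^2=\frac{(H^2)_{ii}}{nH_{ii}}\le2 .
\end{equation}
Hence $\|R\|_2^2\le\frac12\sum|R_{ij}|^2(a_j/a_i+a_i/a_j)\le2T$. Call a pair $i\ne j$ \emph{heavy} if $|R_{ij}|>1/2$. Since $-\log(1-x)\le x+x^2$ on $[-1,\frac12]$,
\[
\log\rho(H)\le\frac m2+m\Lambda+5T-\sum_{\rm heavy}\log(1-|R_{ij}|).
\]

By \eqref{eq:row}, each index forms a heavy pair with at most $16$ indices that are not low. So the heavy pairs without low indices split into $31$ matchings. For each matching, Fischer's inequality gives $\prod(1-|R_{ij}|^2)\ge\det R\ge C^{-n}$. These pairs therefore contribute $O(n)$. The number of remaining heavy pairs is at most $32k+\min\{k^2,8T\}\le k(32+\sqrt{8T})$, and each contributes at most $\log(4n)$. By \eqref{eq:T}, $\log\rho(H)\le Cn+(1+o(1))n\Lambda$.
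\end{proof}

\begin{prop}\label{prop:far}
There is $L\ge2$ such that $\EE[\,|W|;Q\notin\Omega(L)]\le2^{-n}$.
\end{prop}

\begin{proof}
Given $H$, consider the rate matrix with entries $q_{ij}=\xi_{ij}/z_{ij}$, where the $\xi_{ij}$ are independent standard exponential variables. Let $p_L(H)$ be the probability that it lies outside $\Omega(L)$. Lemmas \ref{lem:tails} and \ref{lem:weight} give $\EE_H\rho^{5/4}\le C^n$. By Lemma \ref{lem:mixture} and H\"older's inequality,
\[
\EE[\,|W|;Q\notin\Omega(L)]\le C^n\,\EE_H[\rho\,p_L]\le C_1^n(\EE_H\,p_L)^{1/5},
\]
with $C_1$ absolute. So it is enough to find, for each $K\ge1$, some $L$ such that $\EE_H\,p_L\le4e^{-Kn}$.

By Lemma \ref{lem:tails}, there is $\varepsilon=\varepsilon(K)>0$ such that $\mu\ge\varepsilon$ and $\Lambda\le1/\varepsilon$ with probability at least $1-2e^{-Kn}$. Fix such an $H$, and let the constants depend on $K$. We have $a_i\ge\varepsilon$. Testing $H$ on the vector with non-zero coordinates $H_{ii}^{-1/2}$ and $-H_{jj}^{-1/2}$ gives $1-\Real R_{ij}\ge\varepsilon/2$. Thus $z_{ij}\ge cn$. By \eqref{eq:row}, $\sum_j|R_{ij}|\le C\sqrt n$. So $r_i$ has variance $O(1/n)$ and mean
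\[
\frac1{na_i}\sum_{j\ne i}\big(1+O(|R_{ij}|)\big)=\frac1{a_i}+O(n^{-1/2}).
\]
As $\sum(1/a_i-1)^2\le C\Lambda$, the mean of $\|Q+I\|_2^2$ is bounded. Hence $\|X\|_2\le C$ with probability at least $1/2$. Finally, $Q$ is linear in $\xi$, and adding $u$ to $\xi$ changes $Q$ by at most $C\min\{\|u\|_2/\sqrt n,\,|u|_1/n\}$ in Frobenius norm. Theorem \ref{thm:Tal} with $t=Kn$ yields $p_L(H)\le2e^{-Kn}$ for some $L=L(K)$.
\end{proof}

\section{Rate matrices with a few atypical states}\label{sec:outliers}

A matrix in $\Omega(L)$ may still have a few large rates, or a few rows with $r_i$ far from $1$. In this section we show that such matrices are negligible. We keep $L$ fixed, and all error terms are uniform on $\Omega(L)$. Write $\sh(z)=e^{z^2/24}\chi(z)$, so that $\chi$ is entire, even, and $\chi(z)=1+O(z^4)$.

\begin{lema}\label{lem:linear}
On $\Omega(L)$ we have $|W|\le e^{o(n)}(1-e^{-1})^m\big(|\det\sh(X)|+o(1)\big)^{2m}\le C^n$.
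\end{lema}

\begin{proof}
Since $|\varphi(0,\lambda_j)|\le(1-e^{-1})e^{|x_j|}$, the first product in \eqref{eq:W} is at most $(1-e^{-1})^me^{L\sqrt n}$ in modulus. Moreover,
\[
\sum_{i,j}(x_i-x_j)^2=2m\tr X^2-2(\tr X)^2\le2m\tr X^2 .
\]
It remains to bound $\prod|\chi(x_i-x_j)|$. Put $\eta=n^{-1/8}$, and call $x_j$ \emph{large} if $|x_j|>\eta$ and \emph{small} otherwise. There are $k\le L^2n^{1/4}$ large eigenvalues. Pairs of small eigenvalues contribute at most $e^{Cm\eta^2}$, and pairs of large ones at most $C^{k^2}$.

The mixed pairs contribute $\prod_{\rm small}|g(x_j)|^2$, where $g(w)=\prod_{\rm large}\chi(x_i-w)$. For $|w|\le\eta$ and $x_i$ large we have $|x_i-w|\le2|x_i|$. Hence
\[
|g'(w)|\le C\sum|x_i|^3\exp\Big(C\sum|x_i|^4\Big)\le C .
\]
Also $\det\chi(X)=g(0)(1+O(\eta^2))$, and $g(0)$ is bounded. So the mixed pairs contribute at most $(|\det\chi(X)|+C\eta)^{2m}\eta^{-2k}$. The claim follows because $\det\sh(X)=e^{\tr X^2/24}\det\chi(X)$ and $|\tr X^2|\le L^2$.
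\end{proof}

The next lemma rests on an inequality between eigenvalues and row sums that goes back to Schneider \cite{Schneider}.

\begin{lema}\label{lem:major}
Let $Y$ be a real matrix with row sums $b_i$, whose off-diagonal entries are non-negative and add up to $\sigma$. If $\|Y\|\le K$ and $|b_i|\le K$ for all $i$, then
\[
\log|\det\sh(Y)|\le\sum_iF(b_i)+F'(K)\,\sigma .
\]
\end{lema}

\begin{proof}
Let $P$ be a non-negative matrix. In each row of its $k$-th compound matrix, the moduli of the entries add up to at most the product of the corresponding $k$ row sums of $P$. So any product of $k$ eigenvalues of $P$ is bounded in modulus by the product of the $k$ largest row sums. Take $P=I+\varepsilon Y$ and let $\varepsilon\to0$. If $y_i$ are the eigenvalues of $Y$, we find that $(\Real y_i)$ is weakly majorized by $(b_i)$. The function $F(y)+F'(K)y$ is convex and non-decreasing on $[-K,K]$. Therefore
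\[
\sum F(\Real y_i)\le\sum F(b_i)+F'(K)\Big(\sum b_i-\tr Y\Big).
\]
To conclude, note that $\sum b_i-\tr Y=\sigma$ and $|\sh(y)|\le\sh(\Real y)$.
\end{proof}

\begin{prop}\label{prop:outliers}
For each $\delta>0$ there is $c>0$ such that
\[
\EE[\,|W|;\Omega(L)\setminus\Omega(L,\delta)]\le e^{-cn}\kappa^n.
\]
\end{prop}

\begin{proof}
Put $\tau=n^{-9/10}$ and $q'_{ij}=\min\{q_{ij},\tau\}$ for $i\ne j$. Let $d_i=\sum_{j\ne i}q'_{ij}$ and $\sigma=\sum_{i\ne j}(q_{ij}-q'_{ij})$. Split $X=Y+E$, where
\[
Y_{ij}=q_{ij}-q'_{ij},\qquad Y_{ii}=1-r_i,\qquad E_{ij}=q'_{ij}-\tfrac1n,\qquad E_{ii}=-\tfrac1n .
\]
The row sums of $Y$ are $1-d_i$. On $\Omega(L)$ we have $\|Y\|_2\le L+1$ and $0\le d_i\le L+2$.

We claim that, outside an event of probability $\exp(-cn^{7/5})$,
\begin{equation}\label{eq:good}
\|E\|\le Cn^{-1/10},\qquad|\tr E^2|\le Cn^{-1/10},\qquad\sigma\le\sqrt n .
\end{equation}
Indeed, $\|\EE E\|$ and $\EE\tr E^2$ are $O(1/n)$. The first bound follows from Hoeffding's inequality applied to $u^TEu'$, with $u,u'$ in a $\frac14$-net of the sphere. The second follows from the same inequality, since the products $E_{ij}E_{ji}$, $i<j$, are independent and bounded by $\tau^2$. The third follows from $\EE e^{m\sigma/2}=(1+e^{-m\tau})^N\le2$. As $|W|\le C^n$ on $\Omega(L)$, we may assume \eqref{eq:good}.

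Then $|\tr(YE)|\le\tau\sigma+|\tr Y|/n=o(1)$, so $\tr X^2=\tr Y^2+o(1)$. For $k\ge4$, the identity $X^k-Y^k=\sum_lX^lEY^{k-1-l}$ gives $\|X^k-Y^k\|_*\le C^k\|E\|$. Hence $\|\chi(X)-\chi(Y)\|_*=o(1)$. The map $B\mapsto\det(I+B)$ is Lipschitz on bounded sets for the trace norm, uniformly in $n$ \cite[Thm.~3.4]{Simon}. Thus $\det\sh(X)=\det\sh(Y)+o(1)$. With $\gamma=2F'(L+1)<1$, Lemmas \ref{lem:linear} and \ref{lem:major} give
\begin{equation}\label{eq:prod}
|W|\le e^{o(n)}(1-e^{-1})^m\,e^{\gamma m\sigma}\prod_iV_i,\qquad V_i:=e^{2mF(d_i-1)}\,1_{\{d_i\le L+2\}} .
\end{equation}

Next we show that $V_1$ is bounded in $L^p$ for some $p>1$. Chernoff's bound gives, for $y>0$,
\begin{equation}\label{eq:chernoff}
\PP(d_1\ge1+y)\le e^{-m(y-\log(1+y))},\qquad\PP(d_1\le1-y)\le2e^{-my^2/4}.
\end{equation}
The first estimate uses $d_1\le r_1$, and the second uses $e^{-x}\le1-x+x^2/2$ for $x\ge0$. For the lower tail it suffices to recall that $2F(y)\le y^2/12$. For the upper tail,
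\[
e^{F(y)-y/2}=\int_0^1e^{-sy}ds\le\frac{\log(1+y)}y<\frac1{\sqrt{1+y}} .
\]
So the ratio $2F(y)/(y-\log(1+y))$ is less than $1$. It tends to $1/6$ at $0$, hence its supremum on $(0,L+1]$ is less than $1$. This proves the $L^p$ bound.

Fix $\gamma'\in(\gamma,1)$, let $k_i$ be the number of $j\neq i$ with $q'_{ij}=\tau$, and put $U_i=(1-\gamma')^{-k_i}$. By the lack of memory of the exponential law, $\EE[e^{\gamma'm\sigma}\mid q']=\prod U_i$. The variable $k_1$ is binomial with parameters $m$ and $e^{-m\tau}$, so $U_1\to1$ in every $L^q$, $q<\infty$. Moreover, $\sqrt m(d_1-1)$ converges in law to a standard Gaussian $\zeta$. By uniform integrability, and by H\"older's inequality with \eqref{eq:chernoff},
\[
\EE[U_1V_1]\to\EE\,e^{\zeta^2/12}=\sqrt{6/5},\qquad\EE[U_1V_1;|d_1-1|>\delta/4]\le e^{-cn}.
\]

Finally, $\|X\|\le\|E\|+\max|d_i-1|+2\sigma$. So $\|X\|>\delta$ forces $\sigma>\delta/4$ or $|d_i-1|>\delta/4$ for some $i$. The rows are independent, and the expectation of $e^{\gamma m\sigma}\prod V_i$ on this event is at most
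\[
e^{-(\gamma'-\gamma)m\delta/4}(\EE[U_1V_1])^n+ne^{-cn}(\EE[U_1V_1])^{n-1}.
\]
Together with \eqref{eq:prod}, this concludes the proof.
\end{proof}

\section{The volume of embeddable matrices}\label{sec:volume}

Here we compute the contribution of the remaining rate matrices.

\begin{prop}\label{prop:main}
For each $L\ge2$ there is $\delta_0\in(0,\frac14)$ such that $\EE[\,|W|;\Omega(L,\delta)]\sim C_0\kappa^m$ for every fixed $\delta\in(0,\delta_0]$.
\end{prop}

We abbreviate $\Omega=\Omega(L,\delta)$, with $\delta<1/4$. Constants may depend on $L$ but not on $\delta$. Let $D$ be the matrix with zero diagonal and $D_{ij}=q_{ij}-1/m$, and put
\[
t_k=\tr X^k,\qquad s=\sum_i(r_i-1),\qquad Z=m\tr D^2 .
\]
Then $t_1=-1-s$ and $t_2=\sum(r_i-1)^2+\sum_{i\ne j}q_{ij}q_{ji}-1$, which gives
\begin{equation}\label{eq:t2}
mt_2-t_1^2=m\sum_i(r_i-1)^2+Z-s^2 .
\end{equation}
The first two derivatives of $\log\varphi(0,\lambda)$ at $\lambda=-1$ are
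\[
\alpha=1-\frac1{e-1},\qquad\alpha'=1-\frac e{(e-1)^2}.
\]
Let $f(z)=F(z)-z^2/24$. By \eqref{eq:W} and \eqref{eq:t2}, on $\Omega$ we have
\begin{equation}\label{eq:WTheta}
W=(1-e^{-1})^m\exp\Big(\frac m{12}\sum_i(r_i-1)^2\Big)e^{\Theta},
\end{equation}
where $\Theta$ is real and
\begin{equation}\label{eq:Theta}
\Theta=-\alpha(1+s)+\frac{\alpha'}2t_2+\frac{Z-s^2}{12}+\sum_{i,j=1}^mf(x_i-x_j)+O(\|X\|).
\end{equation}

We absorb the middle factor of \eqref{eq:WTheta} into the measure. On $\Omega$ we have $|r_i-1|\le1/2$, and for such $r$ the Gaussian integral gives
\[
e^{m(r-1)^2/12}=(1+O(e^{-cm}))\sqrt{\frac{3m}\pi}\int_{-1/2}^{1/2}e^{-3mh^2+mh(r-1)}dh .
\]
Weighting a row by $e^{mh(r-1)}$ multiplies its total mass by $e^{-mh}(1-h)^{-m}$ and rescales its entries by $1/(1-h)$. Accordingly, put
\[
\psi(h)=3h^2+h+\log(1-h)=\tfrac52h^2-\tfrac13h^3-\tfrac14h^4-\cdots,
\]
and let $\widetilde\PP$ be the law of the rate matrix with entries
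\[
q_{ij}=b_i\xi_{ij}/m,\qquad b_i=1/(1-h_i).
\]
Here the $\xi_{ij}$ are standard exponential, the $h_i$ have density proportional to $e^{-m\psi}$ on $[-\frac12,\frac12]$, and all are independent. Then
\begin{equation}\label{eq:tilt}
\EE[\,|W|;\Omega]\sim(1-e^{-1})^m\,\omega^n\,\widetilde\EE[e^\Theta;\Omega],\qquad\omega:=\sqrt{\frac{3m}\pi}\int_{-1/2}^{1/2}e^{-m\psi(h)}dh .
\end{equation}
Since $\psi''\ge2$ on the interval, Laplace's method gives
\begin{equation}\label{eq:laplace}
\omega=\sqrt{\frac65}\Big(1+\frac{11+o(1)}{300m}\Big),\qquad\widetilde\EE\,b_i=1+\frac{6+o(1)}{25m},
\end{equation}
and $\sqrt m(b_i-1)$ converges, with all its moments, to a centred Gaussian of variance $1/5$. We write $\Xi$ for the matrix with zero diagonal and entries $\xi_{ij}-1$, and $O_P$, $o_P$ for orders in probability.

\begin{lema}\label{lem:limit}
We have $\widetilde\PP(\Omega)\to1$. Under $\widetilde\PP$, the variable $\Theta$ converges in law to
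\[
\Theta_\infty=-\alpha(1+s_\infty)+\frac{3\alpha'}5+\frac{Z_\infty-s_\infty^2}{12}-\frac3{500},
\]
where $s_\infty,Z_\infty$ are independent Gaussians with means $\frac6{25},0$ and variances $\frac65,2$.
\end{lema}

\begin{proof}
By computing second moments,
\[
s=\sum_i(b_i-1)+\frac1m\sum_{i<j}(\Xi_{ij}+\Xi_{ji})+o_P(1),\qquad Z=\frac2m\sum_{i<j}\Xi_{ij}\Xi_{ji}+o_P(1).
\]
The variables $\Xi_{ij}+\Xi_{ji}$ and $\Xi_{ij}\Xi_{ji}$ are uncorrelated. So the central limit theorem gives $(s,Z)\to(s_\infty,Z_\infty)$.

Write $X=X_1+X_2+X_3$ with $X_1=\dd(1-r_i)$ and $X_2=\Xi/m$. The entries of $X_3$ are $(b_i-1)\xi_{ij}/m+1/N$ off the diagonal and $-1/n$ on it, so $\|X_3\|_2=O_P(n^{-1/2})$. The variables $\sqrt m(r_i-1)$ are independent and converge, with all their moments, to a centred Gaussian of variance $6/5$. Hence $\|X_1\|=O_P(n^{-2/5})$ and, in probability,
\[
\|X_1\|_2^2\to\tfrac65,\qquad m\tr X_1^4\to3\big(\tfrac65\big)^2,\qquad\|X_2\|_2^2\to1 .
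\]
By Theorem \ref{thm:Lat}, $\|X_2\|=O_P(n^{-1/2})$. It follows that $\|X\|=O_P(n^{-2/5})$ and $\|X\|_2^2\to11/5$, so $\widetilde\PP(\Omega)\to1$. Also $t_3\to0$, and $t_2\to6/5$ by \eqref{eq:t2}.

We claim that $t_4=\tr X_1^4+o_P(1/n)$. Removing $X_3$ changes $t_4$ by $O_P(n^{-1/2}n^{-4/5})$, and $\tr(X_1^3X_2)=0$. By second moments, the diagonals of $X_2^2$ and $X_2^3$ have Euclidean norms $O_P(n^{-1})$ and $O_P(n^{-3/2})$. So $\tr(X_1^2X_2^2)$ and $\tr(X_1X_2^3)$ are $O_P(n^{-3/2})$ by Cauchy--Schwarz. Next,
\[
|\tr(X_1X_2X_1X_2)|\le m^{-2}\|X_1\|_2^2\,\|(\Xi_{ij}\Xi_{ji})_{i,j}\|=O_P(n^{-3/2}),
\]
by Theorem \ref{thm:Lat} applied to each triangular half. Finally, $\tr\Xi^4$ consists of $O(n^2)$ terms $\Xi_{ij}^2\Xi_{ji}^2$ and of $O(n^4)$ products of four distinct centred variables, each repeated a bounded number of times. Thus $\tr X_2^4=O_P(n^{-2})$, and the claim holds. Consequently,
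\[
\sum_{i,j}f(x_i-x_j)=-\frac{2mt_4-8t_1t_3+6t_2^2}{2880}+O(m\|X\|^4)\longrightarrow-\frac{12(6/5)^2}{2880}=-\frac3{500}
\]
in probability, and the lemma follows from \eqref{eq:Theta}.
\end{proof}

\begin{lema}\label{lem:UI}
If $\delta$ is small enough in terms of $L$, then $\widetilde\EE[e^{2\Theta};\Omega]$ is bounded as $n\to\infty$.
\end{lema}

\begin{proof}
On the real axis $f$ is real and non-positive, and $f''(z)=O(z^2)$. Hence $\Real f(z)\le C|z|^2(\Imag z)^2$ for $|z|\le1$. As $X-X^T=D-D^T$, we have $|\Imag x_j|\le\|D\|$. The function $-\alpha s-s^2/12$ is bounded above. So on $\Omega$,
\begin{equation}\label{eq:upper}
\Theta\le C+Z/12+Cm\|D\|^2,\qquad\|D\|\le3\delta,\qquad\|D\|_2\le L+1 .
\end{equation}

Condition on the $b_i$, which lie in $[\frac23,2]$, and put $\beta^2=\sum(b_i-1)^2$. We have $mD_{ij}=b_i\Xi_{ij}+b_i-1$ for $i\ne j$. Thus $Z$ has mean at most $2\beta^2$ and bounded variance. Using Theorem \ref{thm:Lat}, we see that with conditional probability at least $1/2$,
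\[
Z\le C(1+\beta^2),\quad m\|D\|^2\le C(1+\beta^2),\quad\|D\|_2\le C,\quad\max|D_{ij}|\le\delta .
\]
By Theorem \ref{thm:Tal}, with conditional probability at least $1-2e^{-t}$ there is a matrix $D^0$ with these four properties such that $m(D-D^0)=u+u'$, where $\|u\|_2\le C\sqrt t$ and $|u'|_1\le Ct$. If in addition $Q\in\Omega$, then
\begin{align*}
Z&=m\tr\big((D^0)^2\big)+\tr\big((u+u')(D+D^0)\big)\le C(1+\beta^2+\sqrt t+\delta t),\\
m\|D\|^2&\le2m\|D^0\|^2+6\delta\,\|u+u'\|\le C(1+\beta^2+\sqrt t+\delta t).
\end{align*}
In the second line we used $\|D\|\le\|D^0\|+\min\{\|D-D^0\|,3\delta\}$. By \eqref{eq:upper}, $\Theta$ obeys the same bound. For small $\delta$, integration in $t$ gives $\widetilde\EE[e^{2\Theta};\Omega\mid b]\le Ce^{C\beta^2}$. The variables $(b_i-1)^2$ are independent and bounded, with mean $O(1/n)$, so $\widetilde\EE\,e^{C\beta^2}$ is bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
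By the two lemmas, $\widetilde\EE[e^\Theta;\Omega]$ tends to the mean of $e^{\Theta_\infty}$. The Gaussian integrals involved are
\[
\EE\,e^{Z_\infty/12}=e^{1/144},\qquad\EE\,e^{-\alpha s_\infty-s_\infty^2/12}=\sqrt{\tfrac56}\,\exp\Big(\tfrac12\big(\tfrac15-\alpha\big)^2-\tfrac3{125}\Big).
\]
By \eqref{eq:tilt} and \eqref{eq:laplace}, $\kappa^{-m}\EE[\,|W|;\Omega]$ tends to the exponential of
\[
\frac{11}{300}-\alpha+\frac{3\alpha'}5-\frac3{500}+\frac1{144}+\frac12\Big(\frac15-\alpha\Big)^2-\frac3{125}
=\frac{121}{3600}-\frac{6\alpha}5+\frac{\alpha^2}2+\frac{3\alpha'}5 .
\]
Substituting the values of $\alpha$ and $\alpha'$ gives $\log C_0$.
\end{proof}

We are now ready to prove the first theorem of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:volume}]
Take $L$ from Proposition \ref{prop:far} and $0<\delta\le\delta_0$. If $Q\in\Omega$, its eigenvalues have imaginary part at most $\delta$ in modulus, so $Q=\Log(e^Q)$. Hence $\exp$ is injective on $\Omega$. Let $\Omega^c$ be the set of all other rate matrices. Since $\kappa>1/2$, Lemma \ref{lem:area} and Propositions \ref{prop:far}, \ref{prop:outliers} and \ref{prop:main} give
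\begin{equation}\label{eq:final}
\vol(\exp\Omega)\sim C_0\kappa^m\nu_n,\qquad\vol(\exp\Omega^c)\le e^{-c(\delta)n}\kappa^m\nu_n .
\end{equation}
The theorem follows because $\Emb_n=\exp\Omega\cup\exp\Omega^c$.
\end{proof}

\section{Rate identifiability}\label{sec:ident}

The second estimate in \eqref{eq:final} accounts for every matrix that has \emph{some} generator outside $\Omega$. This gives uniqueness without examining the branches of the logarithm.

\begin{proof}[Proof of Theorem \ref{thm:ident}]
If $M\in\Emb_n\setminus\exp\Omega^c$, all its generators lie in $\Omega$, so they are equal to $\Log(M)$. Thus \eqref{eq:final} gives the upper bound. Since $\delta$ can be arbitrarily small, it also gives the last assertion.

For the lower bound we add a fast cycle on three states. Let $Q_0$ be the rate matrix whose only non-zero rates are $q_{12}=q_{23}=q_{31}=4$. It is normal, and its non-zero eigenvalues are $-6\pm2\sqrt3\,i$. Put $\mathcal A=Q_0+\Omega(2,\frac1{10})$. The decomposition of $X$ in the proof of Lemma \ref{lem:limit}, with all $b_i=1$, shows that $\|X\|\to0$ and $\|X\|_2^2\to2$ in $\PP$-probability. Hence
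\[
\PP(\mathcal A)=e^{-12m}\,\PP\big(\Omega(2,\tfrac1{10})\big)\ge\tfrac12e^{-12m}.
\]

Let $Q\in\mathcal A$. By the Bauer--Fike theorem, each $x_j$ is within $1/10$ of $0$ or of $-6\pm2\sqrt3\,i$. By continuity, each of the last two discs contains some $x_j$. As $2\sqrt3-\frac1{10}>\pi$, we get $e^Q\in\mathcal N_n$. Since $4\sqrt3-2\pi>0.6$, the scalar exponential is injective on the union of the open discs of radius $1/5$ centred at $0$, $-1$ and $-7\pm2\sqrt3\,i$. This set contains the spectrum of $Q$, so $\exp$ is injective on $\mathcal A$ by the holomorphic functional calculus.

For the same reason, the differences $x_i-x_j$ lie in a fixed compact set where $\sh$ has no zeros. There $|\sh(z)|\ge e^{-C|z|^2}$. We also have $|\varphi(0,\lambda_j)|\ge c$ and $\sum|x_j|^2\le C$. Hence $|W|\ge e^{-Cn}$ on $\mathcal A$, and Lemma \ref{lem:area} gives $\vol(\mathcal N_n)\ge e^{-Cn}\nu_n$. The lower bound now follows from Theorem \ref{thm:volume}.
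\end{proof}

\section{Embeddability with time-dependent rates}\label{sec:nonhom}

In this section we prove Theorem \ref{thm:nonhom}. The lower bound comes from an explicit family of products.

\begin{lema}\label{lem:LU}
For all $n\ge2$ we have $\vol(\Sem_n)\ge\prod_{k=1}^{n-1}\binom{2k}k^{-1}\ge2^{-n(n-1)}$.
\end{lema}

\begin{proof}
Take $M'\in\Sem_{n-1}$, numbers $c_1,\dots,c_m\in(0,1)$ and a positive probability vector $p\in\RR^n$. First let each state $i<n$ jump to $n$ with probability $c_i$. Then apply $M'$ to the first $m$ states. Finally redistribute the state $n$ according to $p$. The first and the last step are embeddable, so the product $M$ lies in $\Sem_n$. Its last row is $p$, and for $i,j<n$,
\[
M_{in}=c_ip_n,\qquad M_{ij}=(1-c_i)M'_{ij}+c_ip_j .
\]
The map $(p,c,M')\mapsto M$ is injective and triangular, with Jacobian $p_n^m\prod(1-c_i)^{m-1}$. The integral of this Jacobian over $p$ and $c$ is $m!/((2m)!\,m^m)$. After normalizing the volumes, we get $\vol(\Sem_n)\ge\binom{2m}m^{-1}\vol(\Sem_{n-1})$. Induction from $\vol(\Sem_1)=1$ and $\binom{2k}k\le4^k$ give the claim.
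\end{proof}

For the upper bound we have no control on the number of factors, so we use a covering argument instead of a Jacobian.

\begin{lema}\label{lem:cover}
Fix $a,\theta\in[0,1]$ and $\varepsilon\in(0,1]$. Let $G$ be a real matrix and $\mathcal V$ a linear space of matrices of dimension at most $\theta n^2$. Consider the Markov matrices of the form $G+V+Z+E$, where $V\in\mathcal V$, $Z$ has non-negative entries, and
\[
|V|_1\le2n,\qquad|Z|_1\le an,\qquad|E|_1\le\varepsilon n/2 .
\]
Their measure $\vol$ is at most $e^{O(n\log n)}\big[(9/\varepsilon)^\theta(\sqrt{a+\varepsilon}+\sqrt\varepsilon)^2\big]^{n^2}$.
\end{lema}

\begin{proof}
The possible $V$ are covered by $(9/\varepsilon)^{\theta n^2}$ balls of radius $\varepsilon n/2$ for $|\cdot|_1$. Fix one of them, with centre $V^0$, and let $x\in\RR^N$ be the off-diagonal part of $M-G-V^0$. Its positive and negative parts satisfy $|x_+|_1\le u^2n$ and $|x_-|_1\le w^2n$, where $u=\sqrt{a+\varepsilon}$ and $w=\sqrt\varepsilon$. The Lebesgue measure of such vectors is at most
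\[
\int_{\RR^N}\exp\Big(N-\frac m{u+w}\Big(\frac{|x_+|_1}u+\frac{|x_-|_1}w\Big)\Big)dx=\Big(\frac{e\,(u+w)^2}m\Big)^N .
\]
Now multiply by $(m!)^n=e^{O(n\log n)}(m/e)^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonhom}]
By Lemma \ref{lem:LU}, only the upper bound remains. Put $\tau=n^{-3/4}$. Split each Markov matrix as $A=S_A+D_A$, where $(D_A)_{ij}=\min\{A_{ij},\tau\}$. Then $S_A$ has at most $n^{7/4}$ non-zero entries, and $\|D_A\|_2^2\le n^{1/4}$.

A product $M$ of embeddable matrices factors as $A(t)B(t)$ with Markov factors, where $A(t)$ moves continuously from $I$ to $M$. Since $|S_I|_1>n/2$, we can write $M=AB$ with
\begin{equation}\label{eq:cut}
|S_A|_1=n/2,\qquad\text{or else}\qquad B=I\ \text{ and }\ |S_A|_1\ge n/2 .
\end{equation}
By compactness, this holds for every $M\in\Sem_n$. Let $P$ be the diagonal projection onto the indices of the rows of $S_B$ whose sum exceeds $1/2$, and let $P'=I-P$. Then $M=G+Z_0+V_1+V_2$, where
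\[
G=S_AS_B+D_AD_B,\qquad Z_0=S_APD_B+D_AP'S_B,
\]
\[
V_1=S_AP'D_B,\qquad V_2=D_APS_B .
\]
These four matrices are non-negative, and the choice of $P$ gives $|Z_0|_1\le|G|_1$. Fix a small $\eta\in(0,\frac1{100})$. If $|G|_1<\eta n$, the first alternative in \eqref{eq:cut} holds, and therefore $|V_1|_1,|V_2|_1\le n/2$.

We now sort the pairs $(A,B)$ into classes. Since $\|D_AD_B\|_*\le n^{1/4}$, truncating the singular value decomposition of $D_AD_B$ at rank $\lceil n^{3/4}\rceil$ causes an error of at most $n^{-1/8}$ in $\|\cdot\|_2$, hence at most $n^{7/8}$ in $|\cdot|_1$. Record $P$, the supports of $S_A$ and $S_B$, and whether $|G|_1<\eta n$. Record also, rounded to precision $n^{-5}$, the non-zero entries of $S_A$ and $S_B$ and the retained singular values and vectors. This defines $\exp O(n^{7/4}\log n)$ classes.

Fix a class and a representative $(A^0,B^0)$, with corresponding matrix $G^0$. Throughout the class, $|G-G^0|_1=o(n)$. Moreover, $V_1$ and $V_2$ are within $|\cdot|_1$-distance $1$ of the linear spaces
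\[
\mathcal V_1=\{S_{A^0}P'Y:Y\in\RR^{n\times n}\},\qquad\mathcal V_2=\{YPS_{B^0}:Y\in\RR^{n\times n}\},
\]
respectively. If $P$ has rank $k$, these spaces have dimensions at most $(n-k)n$ and $kn$, and their sum has codimension at least $k(n-k)$. We apply Lemma \ref{lem:cover} with the matrix $G^0$, distinguishing three cases.

\emph{Case I: $|G|_1\ge\eta n$.} Take $\mathcal V=0$, $Z=M-G$ and $a=1-\eta$. The bracket in the lemma is less than $1$ if $\varepsilon$ is small in terms of $\eta$.

\emph{Case II: $|G|_1<\eta n$ and $\min\{k,n-k\}\le n/100$.} If $k\le n/100$, take $\mathcal V=\mathcal V_2$ and $Z=Z_0+V_1$. Otherwise exchange the indices $1$ and $2$. With $a=0.51$ and $\theta=\varepsilon=0.01$, the bracket is less than $3/4$.

\emph{Case III: $|G|_1<\eta n$ and $\min\{k,n-k\}>n/100$.} Take $\mathcal V=\mathcal V_1+\mathcal V_2$, $Z=Z_0$, $a=\varepsilon=\eta$ and $\theta=1-0.0099$. The bracket is at most $54\,\eta^{0.0099}$, which is less than $1$ if $\eta$ was chosen small enough.

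In every case, the class covers a set of measure at most $e^{-cn^2}$. As there are $e^{o(n^2)}$ classes, the theorem follows.
\end{proof}

\section{Discussion}\label{sec:disc}

We have determined the asymptotic size of the set of embeddable matrices and shown that nearly all of its elements have identifiable rates. Although Theorem \ref{thm:volume} comes with no error bound for a given $n$, Table \ref{tab} shows that it is within one per cent of the two values available for comparison. The sizes $20$ and $61$ are those of amino acid and codon substitution models.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
$n$ & Formula of Theorem \ref{thm:volume} & Known value of $\vol(\Emb_n)$\\
\hline
$2$ & $0.496$ & $1/2$\\
$4$ & $5.80\cdot10^{-4}$ & $(5.77\pm0.08)\cdot10^{-4}$\\
$5$ & $1.19\cdot10^{-6}$ & \\
$20$ & $4\cdot10^{-148}$ & \\
$61$ & $2\cdot10^{-1521}$ & \\
\hline
\end{tabular}
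\caption{\label{tab}Proportion of embeddable matrices. The value for $n=4$ is the Monte Carlo estimate of \cite{CFR}, with one standard error.}
\end{table}

Heuristically, each of the $n(n-1)$ rates acts on $M$ mainly through the paths with exactly one jump. At total rate $t$ these paths have probability $te^{-t}$, whose maximum $1/e$ is attained at $t=1$. This accounts both for the order $e^{-n^2}$ and for the typical generator $\Pi-I$.

By Theorems \ref{thm:volume} and \ref{thm:nonhom}, the matrices with constant rates make up at most a fraction $(2/e)^{n^2+o(n^2)}$ of $\Sem_n$. Thus continuity in time and homogeneity are two separate restrictions, each of order $e^{-\Theta(n^2)}$. We have not determined the exact exponent for $\Sem_n$, and the constant $c$ given by our proof is very small. We conjecture that $\vol(\Sem_n)=2^{-n^2+o(n^2)}$.

\end{document}
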